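\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[The sup-norm of $SL_3$ Hecke-Maass cusp forms]{A short proof of an explicit sup-norm bound for $SL_3$ Hecke-Maass cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Holowinsky, K.~Nowland, G.~Ricotta and E.~Royer proved that an $L^2$-normalized tempered $SL_3(\Z)$ Hecke-Maass cusp form with eigenvalue $\lambda$, whose type satisfies $|\nu_1-\nu_2|\ll1$, is $O(\lambda^{3/4-1/76+\epsilon})$ on compact sets. We give a short proof of this theorem, based on the fact that rotations about a common axis commute. The proof gives $1/72$ in place of $1/76$ and does not use the condition on $\nu_1-\nu_2$.
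\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}

How large can an $L^2$-normalized Laplace eigenfunction on a Riemannian manifold $X$ be in terms of its eigenvalue $\lambda$? When $X$ is a compact locally symmetric space and $f$ is an eigenfunction of every invariant differential operator, P.~Sarnak showed in \cite{Sa} that
\begin{equation}\label{eq_generic}
\|f\|_\infty\ll\lambda^{(\dim(X)-\mathrm{rank}(X))/4}.
\end{equation}
The same estimate holds on compact subsets of a non-compact space.

On arithmetic quotients, the Hecke operators can be used to lower this exponent. H.~Iwaniec and P.~Sarnak did so for surfaces in \cite{IS}, and V.~Blomer and A.~Pohl settled a first case of higher rank, that of $Sp_4(\Z)$, in \cite{BP}. This paper is about the space
\[
X=SL_3(\Z)\backslash SL_3(\R)/SO_3(\R),
\]
for which the exponent in \eqref{eq_generic} is $3/4$. In \cite{HNRR}, R.~Holowinsky, K.~Nowland, G.~Ricotta and E.~Royer obtained the exponent $3/4-1/76+\epsilon$ on compact sets for tempered Hecke-Maass cusp forms whose type $(\nu_1,\nu_2)$ satisfies $|\nu_1-\nu_2|\ll1$. Our purpose is to give a simpler proof of their theorem. It comes out in the following slightly stronger form.

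\begin{theoint}\label{theo_main}
Let $C$ be a compact subset of $X$ and let $\epsilon>0$. Every tempered $SL_3(\Z)$ Hecke-Maass cusp form $\Phi$ with $\|\Phi\|_2=1$ and Laplace eigenvalue $\lambda$ satisfies
\[
\|\Phi_{|C}\|_\infty\ll_{C,\epsilon}\lambda^{3/4-1/72+\epsilon}.
\]
\end{theoint}

Let us review the related results. V.~Blomer and P.~Maga obtained an unspecified power saving for $PGL(4)$ in \cite{BM1} and for $PGL(n)$ in \cite{BM2}, and S.~Marshall treated most quasi-split groups in \cite{Ma2}. It is pointed out in \cite[Section 2]{BM1} that the case $n=3$ has a quick proof if the size of the saving does not matter. N.~Gillman made these arguments explicit in \cite{Gi} and found the saving $1/812$ for $n=3$, with no condition on the type. More recently, V.~Blomer, G.~Harcos, P.~Maga and D.~Mili\'cevi\'c dealt with non-spherical forms in \cite{BHMM}.

As in all these works, we use the amplification method of \cite{IS}, and our amplifier rests on the same Hecke relation as the one in \cite{HNRR}. The main task is then to count the integer matrices in a double coset which, after scaling, are very close to a conjugate of $SO_3(\R)$. In \cite{HNRR}, the entries are determined a few at a time, using simultaneous Diophantine approximation of three inhomogeneous binary quadratic forms together with congruences between minors.

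We replace this analysis by one observation. If two of the matrices have the same first column, then their quotient is almost a rotation about a fixed axis. These quotients almost commute and have small denominators, so they commute exactly, and the divisor bound in an imaginary quadratic field shows that there are very few of them. Only the first columns remain to be counted, and these are lattice points close to a sphere. The idea of choosing the first column first is already in \cite{HNRR}, \cite{BM1} and \cite{BM2}. The principle that rational elements of small height near a torus commute comes from J.~Bourgain and E.~Lindenstrauss \cite{BL}; related arguments were used by L.~Silberman and A.~Venkatesh \cite{SV}, S.~Marshall \cite{Ma1} and Y.~Hu \cite{Hu}. Our contribution is to apply this principle to the stabilizer of a column.

Two other steps become shorter. Instead of the six explicit linearization formulas of \cite{HRR}, we need one classical relation and a positivity argument. Instead of the sharp estimates for spherical functions in \cite{Ma3}, we need a weak estimate, which we prove by one integration by parts. Apart from elementary number theory, the only results used without proof are the textbook properties of the spherical transform and of the Hecke algebra stated in Sections \ref{sec_background} and \ref{sec_Hecke}.

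\subsection{Organization of the paper}

Section \ref{sec_background} recalls the spherical transform. The amplified pre-trace inequality is proved in Section \ref{sec_pretrace}. The amplifier is chosen in Section \ref{sec_Hecke} and the test function in Section \ref{sec_test}. Section \ref{sec_first} reduces the geometric side to a counting problem, which is solved in Section \ref{sec_counting}. Theorem \ref{theo_main} is deduced in Section \ref{sec_end}.

\begin{notations}
Implied constants may depend on $C$ and on $\epsilon$, a small positive number which need not be the same at each occurrence. Estimates for matrices are entrywise. We write $e_1,e_2,e_3$ for the canonical basis of $\R^3$, $|v|$ for the Euclidean length of a vector $v$ and $\tau$ for the divisor function.
\end{notations}

\section{Background on spherical functions}\label{sec_background}

Let $G=SL_3(\R)$, $K=SO_3(\R)$ and $\Gamma=SL_3(\Z)$. By the Iwasawa decomposition, there is a compact set $\Omega\subset G$ of \emph{upper triangular} matrices whose image in $X$ contains $C$. From now on, $z$ is an element of $\Omega$, and all estimates are uniform in $z$.

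If $g\in K\diag(y_1,y_2,y_3)K$ with $y_1\geq y_2\geq y_3>0$, we set $d(g)=\log(y_1/y_3)$. In terms of the operator norm, $d(g)=\log(\|g\|\,\|g^{-1}\|)$. Hence $d$ is subadditive and invariant under inversion and transposition. Since $y_3\leq1\leq y_1$,
\begin{equation}\label{eq_close}
d(g)\leq1\quad\Longrightarrow\quad g=\kappa+O(d(g))\ \text{ for some }\kappa\in K.
\end{equation}

For $t=(t_1,t_2)\in\R^2$, Harish-Chandra's formula for the \emph{spherical function} reads
\begin{equation}\label{eq_spherical}
\varphi_t(g)=\int_K|g\kappa e_1|^{-1+it_1}\,|{}^{\mathrm t}g^{-1}\kappa e_3|^{-1+it_2}\dd\kappa,
\end{equation}
where $K$ has measure $1$. The Weyl group $W$ is generated by $t\mapsto(-t_1,t_1+t_2)$ and $t\mapsto(t_1+t_2,-t_2)$, and it preserves the norm $\|t\|=(t_1^2+t_1t_2+t_2^2)^{1/2}$. The \emph{spherical transform} of $f\in C_c^\infty(K\backslash G/K)$ is $\widehat f(t)=\int_Gf(g)\varphi_t(g)\dd g$. The following facts can be found in \cite[Chapter IV]{He}.
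\begin{itemize}
\item The function $\varphi_t(g)$ is bi-$K$-invariant in $g$ and $W$-invariant in $t$. It satisfies $|\varphi_t(g)|\leq1$ and $\varphi_t(g^{-1})=\overline{\varphi_t(g)}$.
\item The spherical transform turns convolutions into products, and
\begin{equation}\label{eq_inversion}
f(g)=\int_{\R^2}\widehat f(t)\overline{\varphi_t(g)}\beta(t)\dd t,
\end{equation}
where the Plancherel density $\beta$ is $W$-invariant and $0\leq\beta(t)\ll(1+\|t\|)^3$.
\item (Paley-Wiener theorem.) If a $W$-invariant function on $\R^2$ is the Euclidean Fourier transform of a smooth function supported in a given ball, then it equals $\widehat f$ for some $f\in C_c^\infty(K\backslash G/K)$ supported in a compact set which depends only on this ball.
\end{itemize}

Let $\Phi$ be as in Theorem \ref{theo_main}. As an eigenfunction of the invariant differential operators, it has the mean value property
\begin{equation}\label{eq_mean}
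\int_K\Phi(z\kappa g)\dd\kappa=\varphi_\mu(g)\Phi(z)\qquad(g\in G)
\end{equation}
for some parameter $\mu$, and temperedness means that $\mu\in\R^2$. Up to conventions of sign and order, $i\mu=3(\nu_1,\nu_2)$, and $\lambda=1+\|\mu\|^2/3$. We set
\[
T=1+\|\mu\|\asymp\lambda^{1/2}.
\]

\section{The amplified pre-trace inequality}\label{sec_pretrace}

It is well known that the Cauchy-Schwarz inequality can replace the spectral expansion when only an upper bound is needed. Let $f\in C_c^\infty(K\backslash G/K)$ satisfy
\begin{equation}\label{eq_f}
f(g^{-1})=\overline{f(g)},\qquad\widehat f(\mu)\geq1.
\end{equation}
Set $k=f\ast f$, so that $k(g^{-1})=\overline{k(g)}$ as well, and define a compactly supported function on $X$ by
\[
F(x)=\sum_{\gamma\in\Gamma}f(x^{-1}\gamma z).
\]
By unfolding, every continuous function $\phi$ on $X$ satisfies
\begin{equation}\label{eq_unfold}
\langle\phi,F\rangle=\int_Gf(g)\phi(zg)\dd g.
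\end{equation}

\begin{proposition}\label{propo_pretrace}
Let $(B_p)_{p\in\mathcal P}$ be a finite family of bounded operators on $L^2(X)$ such that $B_p^\ast\Phi=\omega_p\Phi$ with $|\omega_p|\geq1/2$. Then
\[
|\mathcal P|^2|\Phi(z)|^2\leq4\sum_{p,q\in\mathcal P}\left|\langle F,B_p^\ast B_qF\rangle\right|.
\]
\end{proposition}

\begin{proof}
By \eqref{eq_mean} and \eqref{eq_unfold}, $\langle\Phi,F\rangle=\widehat f(\mu)\Phi(z)$. With $x_p=\omega_p/|\omega_p|$, it follows that
\[
\frac{|\mathcal P|}{2}|\Phi(z)|\leq\Bigl|\Bigl\langle\Phi,\sum_{p\in\mathcal P}x_pB_pF\Bigr\rangle\Bigr|\leq\Bigl\|\sum_{p\in\mathcal P}x_pB_pF\Bigr\|_2.
\]
It remains to square and expand.
\end{proof}

For a rational matrix $\rho$ with positive determinant, let $\tilde\rho=\det(\rho)^{-1/3}\rho\in G$. A double coset $D$ of such matrices modulo $\Gamma$ acts on $L^2(X)$ as the bounded operator
\[
(D\phi)(x)=\sum_{\rho\in\Gamma\backslash D}\phi(\tilde\rho x).
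\]
We have $(DF)(x)=\sum_{\rho\in D}f(x^{-1}\tilde\rho^{-1}z)$. Inserting this in \eqref{eq_unfold} and conjugating, we find the geometric expansion
\begin{equation}\label{eq_geometric}
\langle F,DF\rangle=\sum_{\rho\in D}k(z^{-1}\tilde\rho z).
\end{equation}

\section{The Hecke algebra}\label{sec_Hecke}

\subsection{Products of Hecke operators}

Our reference is \cite[Chapter 3]{Sh}. The Hecke algebra is spanned by the double cosets above, taken modulo scalars. Each of them is viewed as the formal sum of the cosets $\Gamma\rho$ that it contains, and the product is $(\sum_i\Gamma\rho_i)(\sum_j\Gamma\sigma_j)=\sum_{i,j}\Gamma\rho_i\sigma_j$. This product is commutative and corresponds to the composition of operators. The form $\Phi$ is an eigenfunction of the whole algebra.

By the theory of elementary divisors, a basis is given by
\[
H_{a,b}=\frac1{ab}D_{a,b},\qquad D_{a,b}=\Gamma\diag(1,a,ab)\Gamma\qquad(a,b\geq1).
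\]
If $\rho\in D_{a,b}$, then $\det(\rho)=a^2b$, and both $\rho$ and $ab\rho^{-1}$ have integer entries. One has $H_{a,b}^\ast=H_{b,a}$ and
\begin{equation}\label{eq_mult}
H_{a,b}H_{a',b'}=H_{aa',bb'}\qquad\text{if }(ab,a'b')=1.
\end{equation}
We also need the classical relation
\begin{equation}\label{eq_relation}
H_{p,1}H_{1,p}=H_{p,p}+(1+p^{-1}+p^{-2})\,\mathrm{Id}
\end{equation}
for a prime $p$. To check it, attach to $\Gamma\rho$ the lattice spanned by the rows of $\rho$. The product $(p^{-1}D_{p,1})D_{1,p}$ then lists the lattices $\Lambda$ in the chains $\Z^3\supset\Lambda'\subset\Lambda$ where both indices are $p$. The lattice $\Z^3$ occurs $p^2+p+1$ times. The other ones are those with elementary divisors $(p^{-1},1,p)$, and each occurs once because $\Lambda'=\Lambda\cap\Z^3$.

All other products will be controlled by the following character, which is the Satake transform at the trivial parameter.

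\begin{lemma}\label{lemma_chi}
There is an algebra homomorphism $\chi$ from the Hecke algebra to $\C$ such that $\chi(H_{1,p})=\chi(H_{p,1})=3$ for every prime $p$ and
\[
\chi(H_{a,b})\geq1,\qquad|\Gamma\backslash D_{a,b}|\leq(ab)^2\chi(H_{a,b})\qquad(a,b\geq1).
\]
\end{lemma}

\begin{proof}
Every coset has an upper triangular representative $\rho$ with positive diagonal, and this diagonal is unique. Set $\chi(\Gamma\rho)=\rho_{11}/\rho_{33}$ and extend linearly. Since the diagonals of triangular matrices multiply, $\chi$ is a homomorphism.

By the Hermite normal form, $D_{1,p}$ consists of $1$, $p$ and $p^2$ cosets with diagonals $(p,1,1)$, $(1,p,1)$ and $(1,1,p)$ respectively. The same holds for $D_{p,1}$ with the diagonals $(p,p,1)$, $(p,1,p)$ and $(1,p,p)$. Thus $\chi(D_{1,p})=\chi(D_{p,1})=3p$.

The coset of $\diag(ab,a,1)$ contributes $ab$ to $\chi(D_{a,b})$, which gives the first inequality. Every coset contributes at least $1/(ab)$, since $\rho_{11}$ and $ab/\rho_{33}$ are positive integers. This gives the second one.
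\end{proof}

\subsection{Choice of the amplifier}\label{subsec_amplifier}

Let $L\geq1$. If the eigenvalue of $H_{p,1}$ on $\Phi$ has modulus less than $1/2$, then by \eqref{eq_relation} that of the self-adjoint operator $H_{p,p}$ has modulus at least $3/4$. Hence there is a set $\mathcal P$ consisting of at least half of the primes in $[L,2L]$ for which one of the two families
\[
\text{(I)}\quad B_p=H_{1,p}\quad(p\in\mathcal P),\qquad\qquad\text{(II)}\quad B_p=H_{p,p}\quad(p\in\mathcal P)
\]
satisfies the hypothesis of Proposition \ref{propo_pretrace}. By Chebyshev's estimate, $|\mathcal P|\gg L^{1-\epsilon}$.

For $p\neq q$, \eqref{eq_mult} shows that $B_p^\ast B_q$ equals $H_{p,q}$ in case (I) and $H_{pq,pq}$ in case (II). Moreover, in both cases and for all $p,q\in\mathcal P$, equal or not,
\begin{equation}\label{eq_expansion}
B_p^\ast B_q=\sum_{ab\leq16L^4}\alpha_{a,b}H_{a,b}\qquad\text{with}\qquad\alpha_{a,b}\geq0,\quad\sum_{a,b}\alpha_{a,b}\chi(H_{a,b})\leq81.
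\end{equation}
Indeed, the coefficients are non-negative by the definition of the product. Each matrix $\rho$ in this product is integral, and so is $(pq)^2\rho^{-1}$; its elementary divisors therefore divide $(pq)^2$, and so does $ab$. Finally, the last sum equals $\chi(B_p^\ast)\chi(B_q)$, and each factor is at most $9$ by Lemma \ref{lemma_chi} and \eqref{eq_relation}.

\section{The test function}\label{sec_test}

\subsection{Construction on the spectral side}

We use the standard construction, as in \cite{BP} and \cite[Section 3]{BM1}. Fix a non-negative function $h$ on $\R^2$ with $h(0)=1$ which is the Fourier transform of a smooth compactly supported function. Define $f$ by
\[
\widehat f(t)=\sum_{w\in W}h(wt-\mu).
\]
By the Paley-Wiener theorem, $f$ exists, and both $f$ and $k=f\ast f$ are supported in a compact set independent of $\mu$. We have $\widehat f(\mu)\geq h(0)=1$, and the other condition in \eqref{eq_f} follows from \eqref{eq_inversion} because $\widehat f$ is real.

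\subsection{An estimate for the inverse transform}

\begin{proposition}\label{propo_kernel}
For all $g\in G$,
\[
k(g)\ll T^3\bigl(1+Td(g)\bigr)^{-1/2+\epsilon}.
\]
\end{proposition}

This depends on the next lemma, which is a slightly weakened special case of \cite[Theorem 2]{BP}. We give a direct proof.

\begin{lemma}\label{lemma_spherical}
For $t\in\R^2$ and $g$ in a fixed compact subset of $G$,
\[
\varphi_t(g)\ll\bigl(1+\|t\|d(g)\bigr)^{-1/2+\epsilon}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|t\|d(g)\geq1$. Multiplying $\kappa$ in \eqref{eq_spherical} on the right by a rotation which exchanges $e_1$ and $e_3$ gives $\varphi_{(t_1,t_2)}(g)=\varphi_{(t_2,t_1)}({}^{\mathrm t}g^{-1})$. So we may also assume that $|t_1|\geq|t_2|$, and then that $g=\diag(y_1,y_2,y_3)$ with $y_1\geq y_2\geq y_3>0$. Put $s=(1+it_1)/2$, so that $|s|\gg\|t\|$.

Once $v=\kappa e_3$ is fixed, $u=\kappa e_1$ is uniformly distributed on the unit circle of $v^\perp$. Let $U+V$ and $U-V$ be the maximum and the minimum of the quadratic form $|gu|^2$ on this circle; both are $\asymp1$. Then
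\[
\varphi_t(g)\ll\int_{|v|=1}|I(v)|\dd v,\qquad I(v)=\int_0^\pi(U+V\cos\theta)^{s-1}\dd\theta.
\]
Suppose that $v_2\neq0$. The unit vector $u$ proportional to $(v_2,-v_1,0)$ satisfies $|gu|^2\geq y_2^2+(y_1^2-y_2^2)v_2^2$, and the one proportional to $(0,v_3,-v_2)$ satisfies $|gu|^2\leq y_2^2-(y_2^2-y_3^2)v_2^2$. Hence
\[
2V\geq(y_1^2-y_3^2)v_2^2\gg d(g)v_2^2.
\]
The integrand of $I(v)$ is $-(sV\sin\theta)^{-1}\frac{\mathrm d}{\mathrm d\theta}(U+V\cos\theta)^s$. For $0<\eta\leq1$, we integrate by parts on $[\eta,\pi-\eta]$ and bound the rest trivially, which gives $I(v)\ll\eta+(|s|V\eta)^{-1}$. We choose $\eta=(|s|V)^{-1/2}$ when this is at most $1$, and obtain in all cases
\[
I(v)\ll\min\bigl(1,(|s|V)^{-1/2}\bigr)\ll\bigl(\|t\|d(g)\bigr)^{-1/2+\epsilon}|v_2|^{-1+2\epsilon}.
\]
The last factor is integrable on the unit sphere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo_kernel}]
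We may assume that $g$ lies in the support of $k$, so that $d(g)\ll1$. Since $0\leq\widehat k=\widehat f^{\,2}\ll\widehat f$, the formula \eqref{eq_inversion} and $W$-invariance give
\[
k(g)\ll\int_{\R^2}h(t-\mu)|\varphi_t(g)|(1+\|t\|)^3\dd t.
\]
Now $1+\|t\|\leq T(1+\|t-\mu\|)$ and $1+Td(g)\ll(1+\|t\|d(g))(1+\|t-\mu\|)$. The result follows from Lemma \ref{lemma_spherical} and the rapid decay of $h$.
\end{proof}

\section{A first estimate for the geometric side}\label{sec_first}

Let $0<c\leq1/2$ be a constant depending only on $\Omega$, to be fixed in the next section. We define
\[
\mathcal M_{a,b}=\left\{\rho\in D_{a,b}:\ d(z^{-1}\tilde\rho z)\leq\frac{c}{(ab)^2}\right\}.
\]

\begin{proposition}\label{propo_first}
For all $a,b\geq1$,
\[
\langle F,H_{a,b}F\rangle\ll T^3\frac{|\mathcal M_{a,b}|}{ab}+T^{5/2+\epsilon}(ab)^2\chi(H_{a,b}).
\]
\end{proposition}

\begin{proof}
We apply \eqref{eq_geometric} to $D_{a,b}=abH_{a,b}$. By Proposition \ref{propo_kernel}, a term is $O(T^3)$ if $\rho\in\mathcal M_{a,b}$ and $O(T^{5/2+\epsilon}ab)$ otherwise. If $\rho$ and $\gamma\rho$ both give non-zero terms, where $\gamma\in\Gamma$, then $d(z^{-1}\gamma z)\ll1$, so the entries of $\gamma$ are bounded. The number of non-zero terms is therefore $O(|\Gamma\backslash D_{a,b}|)$, which is $O((ab)^2\chi(H_{a,b}))$ by Lemma \ref{lemma_chi}.
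\end{proof}

\section{The counting lemma}\label{sec_counting}

\subsection{Statement and a preliminary step}

In this section, the implied constants do not depend on $c$.

\begin{proposition}\label{propo_counting}
If $c$ is small enough in terms of $\Omega$, then
\begin{equation}\label{eq_count_1}
|\mathcal M_{a,b}|\ll(a^2b)^{1/2+\epsilon}
\end{equation}
for all $a,b\geq1$, and
\begin{equation}\label{eq_count_2}
\sum_{a^2b\leq Y}|\mathcal M_{a,b}|\ll Y^{1+\epsilon}
\end{equation}
for all $Y\geq1$.
\end{proposition}

The first columns will be counted with the following estimate, which goes back to E.~Landau \cite{La}. We recall the usual proof, which shows the uniformity in $z$.

\begin{lemma}\label{lemma_shell}
For $R\geq1$, the lattice $\Lambda=z^{-1}\Z^3$ contains $O(R^{3/2})$ vectors $v$ with $\bigl||v|-R\bigr|\leq R^{-1/2}$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\psi\geq0$ on $\R^3$ which is at least $1$ on the ball of radius $2$ about the origin and whose Fourier transform $\mathcal F\psi$ has compact support. Let $\eta=R^{-1/2}$ and
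\[
\Psi(v)=\int_{|u|=R}\psi\left(\frac{v-u}{\eta}\right)\dd u,\qquad\text{so that}\qquad\mathcal F\Psi(\xi)=\eta^3\,\mathcal F\psi(\eta\xi)\,\frac{2R\sin(2\pi R|\xi|)}{|\xi|},
\]
where $\mathrm du$ is the surface measure. The function $\Psi$ is non-negative, and $\Psi(v)\gg\eta^2$ at the vectors in question. By Poisson summation, with $\Lambda^\ast={}^{\mathrm t}z\Z^3$, their number is
\[
\ll\eta^{-2}\sum_{\xi\in\Lambda^\ast}|\mathcal F\Psi(\xi)|\ll\eta R^2+\eta R\sum_{\substack{\xi\in\Lambda^\ast\\0<|\xi|\ll1/\eta}}\frac1{|\xi|}\ll\eta R^2+\frac R\eta=2R^{3/2}.\qedhere
\]
\end{proof}

\subsection{The core of the proof}

\begin{proposition}\label{propo_core}
If $c$ is small enough in terms of $\Omega$, then at most $12\,\tau(a^2b^2)$ matrices in $\mathcal M_{a,b}$ have any given first column.
\end{proposition}

\begin{proof}
Put $m=ab$ and $\delta=c/m^2$, and fix $\rho_0\in\mathcal M_{a,b}$. To each $\rho\in\mathcal M_{a,b}$ with $\rho e_1=\rho_0e_1$ we attach the \emph{integer} matrix
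\[
\sigma=m\rho_0^{-1}\rho=\begin{pmatrix}m&\ast\\0&N\end{pmatrix},\qquad N\in M_2(\Z),\quad\det(N)=m^2.
\]
It suffices to count these matrices $\sigma$. The element
\[
g=m^{-1}z^{-1}\sigma z=(z^{-1}\tilde\rho_0z)^{-1}(z^{-1}\tilde\rho z)
\]
satisfies $d(g)\leq2\delta$, and it fixes $e_1$ because $z$ is upper triangular. By \eqref{eq_close}, $g$ is within $O(\delta)$ of a rotation, which moves $e_1$ by $O(\delta)$. After composing this rotation with one of angle $O(\delta)$, we may assume that it fixes $e_1$. Thus
\begin{equation}\label{eq_rotation}
\sigma=mz\kappa_\theta z^{-1}+O(m\delta),\qquad\tr(N)=2m\cos\theta+O(m\delta),
\end{equation}
where $\kappa_\theta$ is the rotation about $e_1$ through some angle $\theta\in[-\pi,\pi]$. For small $c$, the integer $\tr(N)$ therefore lies in $[-2m,2m]$. Below, $\sigma'$ is a second matrix of the same kind, with block $N'$ and angle $\theta'$.

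First, \emph{each value of $\tr(N)$ comes from at most two matrices $\sigma$}. Indeed, suppose that $\tr(N)=\tr(N')$ and $\theta\theta'\geq0$. Then $(\theta-\theta')^2\ll|\cos\theta-\cos\theta'|\ll\delta$, so that
\[
\sigma-\sigma'=O(m\sqrt\delta)=O(\sqrt c)
\]
by \eqref{eq_rotation}. For small $c$, this integer matrix vanishes.

Second, \emph{there are at most $6\,\tau(m^2)$ values of $\tr(N)$}. Since $\kappa_\theta$ and $\kappa_{\theta'}$ commute, \eqref{eq_rotation} gives
\[
\sigma\sigma'-\sigma'\sigma=O(m^2\delta)=O(c).
\]
For small $c$, this integer matrix vanishes too, so all the blocks $N$ commute with each other. If they all have trace $\pm2m$, there is nothing to prove. Otherwise one of them, say $N_1$, has $\tr(N_1)^2<4\det(N_1)$, and $E=\Q[N_1]$ is an imaginary quadratic field. As $\Q^2$ has dimension $1$ over $E$, the commutant of $E$ in $M_2(\Q)$ is $E$ itself. Hence every block $N$ is an algebraic integer of $E$, of norm $\det(N)=m^2$. The ring of integers of $E$ has at most $\tau(m^2)$ ideals of norm $m^2$ and at most $6$ units, which proves the claim.
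\end{proof}

\subsection{Proof of Proposition \ref{propo_counting}}

Let $\rho\in\mathcal M_{a,b}$ and $n=\det(\rho)=a^2b$, so that $ab\leq n\leq(ab)^2$. Consider the vector
\[
v=z^{-1}\rho e_1=n^{1/3}(z^{-1}\tilde\rho z)z^{-1}e_1\in\Lambda.
\]
By Proposition \ref{propo_core}, a given $v$ arises from $O(n^\epsilon)$ elements of $\mathcal M_{a,b}$. With $r=|z^{-1}e_1|\asymp1$, \eqref{eq_close} gives
\begin{equation}\label{eq_length}
|v|=rn^{1/3}\bigl(1+O(c/n)\bigr).
\end{equation}

Put $R=rn^{1/3}$, so that $|v|=R+O(cR^{-2})$. If $R\geq1$ and $c$ is small, Lemma \ref{lemma_shell} leaves $O(n^{1/2})$ choices for $v$. If $R<1$, there are $O(1)$ choices by \eqref{eq_length}. This proves \eqref{eq_count_1}.

The equation \eqref{eq_length} also says that $(|v|/r)^3=n+O(c)$. For small $c$, the vector $v$ thus determines $n$, which in turn leaves at most $\tau(n)$ choices for $(a,b)$. If $n\leq Y$, then $|v|\ll Y^{1/3}$, and $\Lambda$ contains $O(Y)$ such vectors. This proves \eqref{eq_count_2}.\qed

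\section{End of the proof of Theorem \ref{theo_main}}\label{sec_end}

Fix $c$ as in Proposition \ref{propo_counting}, and take the amplifier of Subsection \ref{subsec_amplifier} with
\[
L=T^{1/18},\qquad\text{so that}\qquad T^{5/2}L^8=\frac{T^3}{L}.
\]
For $p,q\in\mathcal P$, the expansion \eqref{eq_expansion} and Proposition \ref{propo_first} give
\begin{equation}\label{eq_final}
\langle F,B_p^\ast B_qF\rangle\ll T^3S(p,q)+\frac{T^{3+\epsilon}}{L},\qquad\text{where}\quad S(p,q)=\sum_{a,b}\alpha_{a,b}\frac{|\mathcal M_{a,b}|}{ab}.
\end{equation}
We claim that $\sum_{p,q\in\mathcal P}S(p,q)\ll L^{1+\epsilon}$. Note that $|\mathcal M_{a,b}|/(ab)\ll L^\epsilon b^{-1/2}$ for $ab\leq16L^4$, by \eqref{eq_count_1}.
\begin{itemize}
\item Let $p=q$. Since $\chi(H_{a,b})\geq1$, we have $\sum_{a,b}\alpha_{a,b}\leq81$ by \eqref{eq_expansion}. Hence $S(p,p)\ll L^\epsilon$, and there are $O(L)$ such terms.
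\item Let $p\neq q$ in case (I). Then $B_p^\ast B_q=H_{p,q}$, and \eqref{eq_count_2} gives
\[
\sum_{p\neq q}S(p,q)\leq\frac1{L^2}\sum_{a^2b\leq8L^3}|\mathcal M_{a,b}|\ll L^{1+\epsilon}.
\]
\item Let $p\neq q$ in case (II). Then $B_p^\ast B_q=H_{pq,pq}$, so $S(p,q)\ll L^\epsilon(pq)^{-1/2}\leq L^{-1+\epsilon}$, and there are $O(L^2)$ such terms.
\end{itemize}
This proves the claim. We now sum \eqref{eq_final} over $p,q\in\mathcal P$ and apply Proposition \ref{propo_pretrace}. Since $|\mathcal P|\gg L^{1-\epsilon}$, we obtain
\[
|\Phi(z)|^2\ll\frac{T^{3+\epsilon}}{L}=T^{3-1/18+\epsilon}
\]
uniformly for $z\in\Omega$. As $T\asymp\lambda^{1/2}$, this is Theorem \ref{theo_main}.\qed

\end{document}
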